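# Order constraints make TSP harder to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ordered TSP is NP-hard to approximate within 1.4398, even in graph metrics. The previous lower bound was 111/110, inherited from TSP. Since graph TSP has a 7/5-approximation, prescribing the order of some vertices makes graph TSP strictly harder to approximate, unless P = NP. We also show that the standard LP for Ordered TSP has integrality gap above 1.587, so it cannot give the Christofides ratio. Finally, for every fixed ℓ ≥ 2, TSP with ℓ precedence chains is NP-hard to approximate within 2 − 1/ℓ − ε. Hence two chains are strictly harder than general metric TSP. The limit 2 is tight when a near-optimal unconstrained tour is supplied.

## 1. Introduction

In **Ordered TSP** we are given a finite metric space V and terminals t₁, …, t_k. We seek a shortest tour of V that visits the terminals in this order. In **TSP with ℓ chains** we are given ℓ disjoint sequences of terminals. The tour, read from some starting point, must visit each sequence in order. Ordered TSP is the case ℓ = 1. We write OPT for the optimum. A *graph metric* is the shortest-path metric of a connected unweighted graph.

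### Previous results

Böckenhauer, Hromkovič, Kneis and Kupke [BHKK] gave a 5/2-approximation for Ordered TSP. Armbruster, Mnich and Nägele [AMN] and Böhm, Friggstad, Mömke and Spoerhase [BFMS] improved this to 3/2 + 1/e. The best known ratio is 1 + e/(2e − 2) < 1.791. It was obtained for graph metrics by Alimi, Dahlmeier, Mömke, Pabst and Vargas Koch [ADMPV], and in general by Alimi and Ruderer [AR]. The latter guarantee is relative to the LP of [AMN]. For ℓ chains, [AMN] gives the ratio ℓ + 1/2 + e^{−ℓ}.

Without order constraints the ratios are better. Metric TSP has a (3/2 − ε₀)-approximation for an absolute constant ε₀ > 0 [KKO]. Graph TSP has ratio 7/5 [SV], recently improved to 89/64 [GST]. Covering V by a constant number of paths with prescribed ends reduces to TSP with arbitrarily small loss [TV].

The question behind this line of work is whether the gap to TSP can be closed. Strong hardness is known for general partial orders [CMRS]. For one chain, or any fixed number of chains, the best previous lower bound that I know of is the bound 111/110 − ε for TSP itself [NRT].

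### New results

**Theorem 1.** Let

$$\rho=1+\frac2e+\frac2{e^2}-\frac3{e^{5/3}}>1.4398 .$$

For every ε > 0, Ordered TSP is NP-hard to approximate within ρ − ε. This holds in graph metrics, even if an unconstrained tour of length at most (1 + ε)|V| is supplied.

Thus the gap cannot be closed in graph metrics unless P = NP. The bound also applies to Multi-Path TSP, which contains Ordered TSP [AR].

The next theorem concerns the existing methods. An *ordered connector* is a connected spanning multigraph that contains, with multiplicities, a closed walk visiting t₁, …, t_k in order. The algorithm of [AMN] finds one of cost at most (1 + 1/e)·OPT and then corrects parities.

**Theorem 2.**

(a) Unless P = NP, for no ε > 0 can an ordered connector of cost at most (1 + 1/e − ε)·OPT always be found in polynomial time.

(b) The LP of [AMN] has integrality gap at least 1 + 2/e − (2/3)e^{−3/2} > 1.587, even in graph metrics.

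**Theorem 3.** For every fixed ℓ ≥ 2 and ε > 0, TSP with ℓ chains is NP-hard to approximate within 2 − 1/ℓ − ε. This holds with distances in {1, …, 2ℓ}, even if a (1 + ε)-approximate unconstrained tour is supplied.

Conversely, for fixed ℓ, an α-approximate unconstrained tour yields a (1 + α)-approximation in polynomial time.

Assume P ≠ NP. By [KKO], two chains are then strictly harder to approximate than metric TSP. By [AR], five chains are strictly harder than one. With a near-optimal unconstrained tour supplied, 2 is the exact threshold for ratios that hold for every fixed ℓ. The algorithmic half of Theorem 3 is an easy extension of [BHKK], included to show this tightness.

I do not determine the optimal ratio for one chain. In particular, a 3/2-approximation for Ordered TSP is not excluded, although Theorem 2(b) excludes one relative to the LP.

### Ideas and credit

For Theorem 1, labels become paths between consecutive terminals. These paths cross in subdivided stars with four legs. A satisfying labeling covers each leg exactly once. If the instance is far from satisfiable, the paths do no better than a Poisson sample. They then miss a 1/e fraction of the legs and also leave parity defects at the centers.

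The covering gadgets descend from Lund and Yannakakis [LY] and Feige [Fei]. Using high girth to force intended paths is familiar from network design [And]. The proof of Theorem 3 stores labels in the relative progress of the chains. It uses a recursion in the spirit of [HK], together with the Magnus expansion [MKS].

## 2. Label Cover

A Label Cover instance is a bipartite graph with sides X and Y, alphabets Σ and Γ, and a surjection π_{xy}: Σ → Γ for each edge xy. A labeling σ satisfies xy if π_{xy}(σ(x)) = σ(y). We write N(·) for neighborhoods.

Our only complexity-theoretic input is the following standard consequence of the PCP theorem [ALMSS] and parallel repetition [Raz], applied to 3SAT-5 [Fei].

**Label Cover theorem.** For every δ > 0 there are constants |Σ|, |Γ|, d_X, d_Y such that the following two cases are NP-hard to distinguish, on instances with all degrees d_X in X and d_Y in Y.

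- YES: some labeling satisfies every edge.
- NO: every labeling satisfies at most a δ fraction of the edges.

All our reductions are deterministic.

## 3. Embedding star systems in Ordered TSP

A *star system with d legs* consists of variables X, an alphabet Σ, and a list 𝒞 of *stars*. A star is a nonempty list of *literals* (x, a, q), where x ∈ X, a ∈ Σ, and q is a two-element subset of the set [d] of legs.

The system is *r-bounded* if each star has at most r literals, each variable occurs in at most r literals, and each pair (x, a) occurs in at least one literal. Then |Σ| ≤ r and |X| ≤ r|𝒞|.

A *strategy* p gives a distribution p_x on Σ for each variable x. It is *deterministic* if each p_x is a point mass. It is *balanced* if, for each star and each leg, the sum of p_x(a) over the star's literals (x, a, q) with q containing that leg equals 1.

Given p, choose a uniformly random star and activate each of its literals (x, a, q) with probability p_x(a). **The activations are independent, even for literals with the same variable.** Let act be the number of active literals. Let unc be the number of *uncovered* legs, those in no active literal's pair. Define

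$$\mathrm{val}_0=\min_p \mathbb E\,[\,2\,\mathrm{act}+\mathrm{unc}\,],\qquad 
\mathrm{val}_1=\min_p \mathbb E\,[\,2\,\mathrm{act}+2\lceil \mathrm{unc}/2\rceil\,].$$

We need just one property of the LP of [AMN], whose value we denote by LP. Suppose that for each i we have a random t_i–t_{i+1} path avoiding the other terminals, where t_{k+1} = t₁. Suppose also that each non-terminal is visited exactly once in expectation by all these paths together. Then their expected incidence vectors form a feasible solution. So LP is at most their expected total length.

**Lemma 4 (embedding).** Fix d ≥ 2, r and ε > 0. From an r-bounded star system with d legs, one can compute in polynomial time an Ordered TSP instance in a graph metric and a number Z > 0 with these properties.

1. If there is a deterministic balanced strategy, then OPT ≤ (d + ε)Z.
2. If there is a balanced strategy and no star repeats a variable, then LP ≤ (d + ε)Z.
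3. Every ordered connector costs at least (val₀ − ε)Z, and OPT ≥ (val₁ − ε)Z.

The rest of this section proves Lemma 4.

### 3.1 A template of constant size

A *ball* in a multigraph means the subgraph induced by the nodes within a given distance of its center.

**Lemma 5.** Fix r and η > 0. For every sufficiently large L, and all R and θ > 0, there are N ≥ 3 and permutations φ_{c,j,i} of ℤ_N, indexed by c ∈ [r²], j ∈ [L], i ∈ [r], with the following properties.

(a) Fix any c and any maps σ₁, …, σ_r: ℤ_N → [r]. For uniform (j, z) ∈ [L] × ℤ_N, the law of (σ_i(φ_{c,j,i}(z)))_{i∈[r]} is within total variation distance η of the product of its marginals.

(b) Let K be the following bipartite multigraph. One side is ℤ_N. The other side has nodes T_z, adjacent to z − 1 and z, and nodes S_{c,j,z}, with one edge to φ_{c,j,i}(z) for each i. Then for all but θN elements z ∈ ℤ_N, the ball of radius R around z is a tree.

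*Proof.* Choose the permutations independently and uniformly.

For (a), fix c, the maps σ_i, and a target in [r]^r. Count the pairs (j, z) that produce this target. The mean of the count is LN times the product of the marginal probabilities. A transposition in one permutation changes the count by at most 2. Reveal the rLN relevant permutation values one at a time. By the Azuma–Hoeffding inequality, a deviation exceeding ζLN has probability at most 2exp(−ζ²LN/(8r)).

Take ζ = η/r^r and a union bound over the r²·r^{rN}·r^r choices. If L is large in terms of r and η, the failure probability tends to 0 as N → ∞.

For (b), the degrees of K are bounded independently of N. Exploring a ball therefore reveals O(1) values of the permutations or their inverses. Each is uniform among N − O(1) possibilities. With probability 1 − O(1/N), each new value has cyclic distance more than 2R + 2 from all indices seen earlier. In that case the ball is a tree. By Markov's inequality, (b) holds with probability tending to 1. ∎

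### 3.2 Construction

Choose a large integer W and a small η > 0, depending on d, r and ε. Then choose L ≥ max{r, 2W + 4W/η} large enough for Lemma 5. Put

$$\Lambda=rL(2W+1)+1,\qquad g=\lceil 2\Lambda/\eta\rceil,\qquad R=2g+1,\qquad \theta=\eta/(2\Lambda).$$

Take N and the permutations from Lemma 5. All these objects are constants, independent of the input.

**Copies.** Greedily color the stars with r² colors so that distinct stars sharing a variable have different colors. Create a *variable copy* (x, z) for each x ∈ X and z ∈ ℤ_N.

For a star C of color c, create *star copies* (C, j, z) for j ∈ [L] and z ∈ ℤ_N. If the i-th literal of C is (x, a, q), then the i-th literal of (C, j, z) is ((x, φ_{c,j,i}(z)), a, q).

There are M = |𝒞|LN star copies and |X|N ≤ M variable copies. Each pair of a variable copy and a label occurs in between L and rL literals. Set Z = WM.

**Terminals.** Order the variable copies cyclically, first by x and then by z = 0, …, N − 1. Write v⁺ for the successor of v. Create a terminal t_v for each variable copy v, and order the terminals in the same way.

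**Spiders.** For each star copy create a *spider*: a center with d legs, each a path of W edges ending in a *leaf*. A literal with pair q determines a *route* of length 2W, which joins the two leaves named by q through the center.

**Branches.** For each variable copy v and label a, take the routes of all literals (v, a, ·). Order and orient them arbitrarily. Using new edges, join t_v to the first route, each route to the next, and the last route to t_{v⁺}. The new edges are the *links of v*. The resulting walk is the *branch* B(v, a). It has more than L links and length at most Λ.

This defines a connected multigraph G with unit edge lengths. Its shortest-path metric is our instance. Loops and parallel edges do not affect that metric.

### 3.3 Proof of parts 1 and 2

Given a balanced strategy p, let each copy of x choose its branch according to p_x. Each leg is traversed once in expectation, so each spider carries d/2 routes in expectation. The expected total length is at most

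$$M\cdot\tfrac d2(2W+1)+M\le(d+\varepsilon)Z$$

for large W.

If p is deterministic, every leg is traversed. The branches then form a closed spanning walk through the terminals in order. Shortcutting proves part 1.

If no star repeats a variable, every branch is a simple path. Every non-terminal has expected visit count 1, except that centers have count d/2. Keep each visit to a center with probability 2/d, and shortcut it otherwise. This proves part 2.

### 3.4 Short paths follow branches

Call the terminals and spiders *sites*. Let I be the bipartite incidence multigraph of variable copies and sites. In I, a copy v is adjacent to t_v and t_{v⁺}, and has one edge to a spider for each of its literals there.

The map

$$(x,z)\mapsto z,\qquad t_{(x,z)}\mapsto T_z,\qquad (C,j,z)\mapsto S_{\mathrm{color}(C),j,z}$$

is a homomorphism from I to K. It is injective on the edges at each node. At a variable copy, this holds because distinct stars containing the same variable have different colors. So a cycle of I maps to a non-backtracking closed walk of K, which cannot lie in a tree.

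Call a variable copy *good* if its ball of radius R in I is a tree. By Lemma 5(b), at most θM variable copies are not good.

**Claim 6.** Let v be good, and let P be a simple t_v–t_{v⁺} path in G with at most g edges. By adding doubled edges of total length at most η|P| to P, we can obtain a multigraph containing some branch B(v, a).

*Proof.* Let 𝒯 be the ball of radius R around v. Let G_v consist of the sites in 𝒯 and the links of the variable copies in 𝒯. Since R is odd, all these links have both ends in G_v. Since R = 2g + 1, the path P lies in G_v.

Let w be a variable copy in 𝒯. Each site adjacent to w lies in its own component of 𝒯 − w. These components partition the vertices of G_v into *w-pieces*, and only links of w join different w-pieces. Contracting the pieces turns the links of w into |Σ| internally disjoint paths between two nodes, one path for each branch of w. This has two consequences.

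First, every cycle of G_v has length more than L. Indeed, sites are trees, so the cycle contains a link of some w. It crosses the boundary of each w-piece an even number of times. Hence it contains all links of a branch of w.

Second, taking w = v shows that P contains all links of some branch B(v, a). Each intermediate piece of that branch has exactly two boundary edges. So P crosses the piece in one subpath Q, which has the same ends as the corresponding route.

If Q is not that route, their union contains a cycle. Then |Q| > L − 2W ≥ 4W/η. In this case add two copies of the route, at cost 4W ≤ η|Q|. The subpaths Q are disjoint, so the claim follows. ∎

### 3.5 Proof of part 3

Take an ordered connector and replace its edges by shortest paths in G. This gives a connected spanning edge multiset H. If the connector is a tour, all degrees in H are even. In either case H contains, with multiplicities, a sum of simple t_v–t_{v⁺} paths P_v, one for each v.

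If v is good and |P_v| ≤ g, apply Claim 6. Otherwise add two copies of an arbitrary branch of v. This costs at most 2Λ, which is at most η|P_v| when |P_v| > g. The copies that are not good contribute at most 2ΛθM = ηM in total.

We obtain a multiset H⁺ ⊇ H with the same degree parities as H, and a label σ(v) for each v, such that

$$H^+\supseteq\sum_v B(v,\sigma(v)),\qquad |H^+|\le(1+\eta)|H|+\eta M. \tag{1}$$

Let H′ be what remains of H⁺ after these branches are removed. The branches form a closed walk, so H′ has the same degree parities as H.

Fix a spider, and call its literal (v, a, q) active if σ(v) = a. The branches use 2W·act edges of the spider. On an uncovered leg, H′ agrees with H⁺. It omits at most one edge of such a leg, because H⁺ is connected and spanning. So H⁺ has at least

$$(W-1)(2\,\mathrm{act}+\mathrm{unc}) \tag{2}$$

edges in the spider.

For a tour we can say more. All degrees of H′ are even, so its multiplicities have constant parity along each leg. The number of odd legs is even, by parity at the center. Give weight 1 to odd legs, weight 2 to even uncovered legs, and weight 0 to the other legs. The total weight is even and at least unc. A leg of weight i contains at least i(W − 1) edges of H′. So for a tour, H⁺ has at least

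$$(W-1)(2\,\mathrm{act}+2\lceil\mathrm{unc}/2\rceil) \tag{3}$$

edges in the spider.

Let p_x be the distribution of σ(x, z) for uniform z. By Lemma 5(a), the activation pattern of a random copy of a star is within distance η of independent activation under p. The second factors in (2) and (3) lie in [0, 2r + d + 1]. Summing over the spiders gives

$$|H^+|\ge (W-1)M\,\bigl(\mathrm{val}_i-\eta(2r+d+1)\bigr),$$

with i = 0 for connectors and i = 1 for tours. Together with (1), this gives |H| ≥ (val_i − ε)WM when W is large and η is small. Lemma 4 is proved. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 Four legs: Theorems 1 and 2(a)

Take a Label Cover instance with soundness δ. We build a star system with four legs, variables X and alphabet Σ.

A star is specified by a vertex y ∈ Y together with, for each b ∈ Γ, a pair q_b ⊂ [4] and two neighbors x_b, x′_b of y, not necessarily distinct. For each b, the star has two *groups* of literals:

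$$\{(x_b,a,q_b):\pi_{x_by}(a)=b\}\qquad\text{and}\qquad\{(x'_b,a,[4]\setminus q_b):\pi_{x'_by}(a)=b\}.$$

Include one star for every such specification. The system is r-bounded for a constant r depending on δ.

**YES case.** Let σ satisfy all edges. In a star at y, exactly two literals are active under σ, one in each group of b = σ(y). Their pairs are complementary. So σ is a deterministic balanced strategy.

**NO case.** Fix a strategy p and condition on y. Put

$$\mu_b=\mathbb E_{x\in N(y)}\,p_x(\pi_{xy}^{-1}(b)),\qquad \mu^*(y)=\max_b\mu_b .$$

Then Σ_b μ_b = 1. Labeling each x according to p_x, and each y by a maximizing b, satisfies an expected fraction 𝔼_y μ\*(y) of the edges. Hence 𝔼_y μ\*(y) ≤ δ.

Each group of b has μ_b active literals in expectation, so 𝔼[act] = 2.

Say that a group *fires* if it has an active literal. Given y, the firing events are independent of each other and of the pairs q_b. A group of b fires with probability at most μ_b. More firing can only decrease unc. For lower bounds on 𝔼[unc] and 𝔼⌈unc/2⌉ we may therefore assume that this probability equals μ_b.

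Let F be the graph on [4] formed by the pairs of the firing groups. Then unc is the number of isolated vertices of F. Fix a subset A of the six pairs. The probability that some group of b fires with a pair in A is μ_b|A|/3 + O(μ_b²). Since Σ_b μ_b² ≤ μ\*(y),

$$\Pr[F\cap A=\emptyset]=\prod_b\Bigl(1-\tfrac{|A|}{3}\mu_b+O(\mu_b^2)\Bigr)=e^{-|A|/3}+O(\mu^*(y)).$$

The implied constants are absolute. Apply inclusion–exclusion and average over y. It follows that F is within total variation distance O(δ) of the random graph in which each pair is absent independently with probability s = e^{−1/3}.

In that random graph, 𝔼[unc] = 4s³. A graph on four vertices cannot have exactly three isolated vertices, so unc is odd only when it equals 1. This requires one isolated vertex and at least two edges among the other three. Hence

$$\Pr[\mathrm{unc}\text{ is odd}]=4s^3(1-3s^2+2s^3).$$

Therefore

$$\mathrm{val}_0\ge4(1+1/e)-O(\delta),\qquad 
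\mathrm{val}_1\ge4(1+2s^3-3s^5+2s^6)-O(\delta)=4\rho-O(\delta).$$

Now apply Lemma 4. In the YES case, OPT ≤ (4 + ε)Z. In the NO case, OPT ≥ (4ρ − O(δ) − ε)Z, and every ordered connector costs at least (4 + 4/e − O(δ) − ε)Z. Since δ and ε are arbitrary, this proves the ratio in Theorem 1, and also Theorem 2(a).

**Supplying the tour.** Take every spider edge once. Add a smallest edge set whose odd-degree vertices are exactly the leaves; this is a minimum T-join computation. Then connect the components with doubled edges.

In the YES case, the links of the tour from Section 3.3 form such a join with at most 3M edges. There are at most 2M sites, so connecting costs at most 4M. The resulting unconstrained tour has length at most 4WM + 7M, while |V| ≥ 4WM. We may take W ≥ 7/ε. If the procedure fails to find a tour this short, we already know that we are in the NO case. This completes Theorem 1. ∎

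### 4.2 Three legs: Theorem 2(b)

Take three legs, variables x₁, …, x_{3m}, and alphabet [2m]. Assign a pair q_j ⊂ [3] to each x_j, using each of the three pairs m times. For every (a₁, …, a_{3m}) ∈ [2m]^{3m}, create a star with the literals (x_j, a_j, q_j).

No star repeats a variable, and the uniform strategy is balanced. So LP ≤ (3 + ε)Z.

Under any strategy, the literals of a random star are active independently with probability 1/(2m). Thus 𝔼[act] = 3/2, and each pair is absent independently with probability s = (1 − 1/(2m))^m. We have unc = 3 if no pair is present, unc = 1 if exactly one is present, and unc = 0 otherwise. Hence

$$\mathrm{val}_1=3+4s^3+6s^2(1-s)\ \longrightarrow\ 3+6/e-2e^{-3/2}\qquad(m\to\infty).$$

Part 3 of Lemma 4 gives the stated gap. ∎

## 5. Several chains

Notation in this section is independent of Sections 3 and 4. Fix ℓ ≥ 2.

### 5.1 Two standard tools

The first tool is a form of set cover hardness [LY, Fei].

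**Lemma 7.** For every M ≥ 1 there is κ > 0 for which the following problem is NP-hard. The input consists of sets S(x, a) ⊆ E, for x ∈ X and a ∈ Σ. All sets have size D, and |E| = D|X|. The numbers D and |Σ|, and the number of sets containing any element, are bounded by constants. One must distinguish:

- YES: for some σ: X → Σ, the sets S(x, σ(x)) partition E.
- NO: any family of at most M|X| of the sets leaves at least κ|E| elements uncovered.

*Proof.* Take Label Cover with δ < 1/(16M). Let E consist of the pairs (y, f) with y ∈ Y and f: Γ → N(y). Put

$$S(x,a)=\{(y,f):y\in N(x),\ f(\pi_{xy}(a))=x\}.$$

The size conditions hold with D = d_X·d_Y^{|Γ|−1}. For a satisfying labeling σ, the element (y, f) lies in S(x, σ(x)) exactly when x = f(σ(y)). This gives the partition.

In the NO case, consider a family of at most M|X| sets, and let A_x be the set of labels it uses at x. Call y *agreeing* if the sets π_{xy}(A_x), for x ∈ N(y), have a common element.

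Suppose at least half of Y is agreeing. At most a quarter of X has |A_x| > 4M. So at least a quarter of the edges xy have y agreeing and |A_x| ≤ 4M. Give each agreeing y a common element, and each x a random label from A_x when A_x is nonempty. This satisfies an expected fraction at least 1/(16M) of the edges, a contradiction.

If y is not agreeing, choose for each b a neighbor x = f(b) with b ∉ π_{xy}(A_x). Then (y, f) is uncovered. So κ = 1/(2d_Y^{|Γ|}) works. ∎

The second tool is the truncated Magnus expansion [MKS]. It lets us destroy short cycles while preserving linear orders.

**Lemma 8.** For all t, g and ζ > 0, there are a linearly ordered group, elements γ₁, …, γ_t, and finite nonempty subsets B° ⊆ B with these properties.

1. Right multiplication by each γ_j is strictly increasing.
2. No nonempty reduced word of length at most g in the γ_j and their inverses equals 1.
3. B°γ_j ⊆ B for every j, and |B°| ≥ (1 − ζ)|B|.

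*Proof.* Take integer polynomials with constant term 1 in noncommuting variables ξ₁, …, ξ_t, and discard terms of degree above g. They form a group under multiplication. Order them lexicographically by coefficients, with lower degrees first. Put γ_j = 1 + ξ_j.

Multiplication by γ_j does not change the lowest-degree part of a difference of two elements. This gives property 1.

Write a reduced word as $\gamma_{j_1}^{n_1}\cdots\gamma_{j_r}^{n_r}$, with adjacent indices distinct, all n_i ≠ 0, and r ≤ g. Its coefficient of $\xi_{j_1}\cdots\xi_{j_r}$ is n₁⋯n_r ≠ 0. This gives property 2.

Define B by bounding the absolute value of each coefficient of degree i ≥ 1 by K^i. Define B° using the bound K^i − K^{i−1}. Property 3 holds for large K. ∎

### 5.2 Frames

A *frame of size n* is a bipartite graph F. One side is a set U of n *clients*. The other side is the disjoint union of linearly ordered sets P⁰, …, P^{ℓ−1}, each with n *points*.

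A *row* (u; p⁰, …, p^{ℓ−1}) consists of a client u and one neighbor p^c ∈ P^c for each c. An *alignment* is a sequence of rows with distinct clients in which every point coordinate is strictly increasing.

Consider a family 𝓜 of pairs, each belonging to P^c × P^{c′} for some c < c′. It is *monotone* if no P^c × P^{c′} contains two of its pairs (p, p′), (q, q′) with p < q and p′ > q′. For fixed c and c′, distinct pairs of a monotone family have distinct sums of ranks. Hence

$$|\mathcal M|\le\binom\ell2\cdot 2n\le \ell^2n. \tag{4}$$

A set Z ⊆ U *blocks* 𝓜 if every walk of length at most 2ℓ between the two points of a pair in 𝓜 meets Z. Let β(F) be the least β such that every monotone family is blocked by a set of size at most βn. Clearly β(F) ≤ 1.

**Proposition 9.** For every η > 0, it is NP-hard to distinguish frames having an alignment of at least (1 − η)n rows from frames with β(F) ≤ η.

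*Proof.* Apply Lemma 7 with M = ⌈4ℓ³/η⌉. Order X arbitrarily, and enumerate each set as S(x, a) = {s₁(x, a), …, s_D(x, a)}. Choose a constant h with (1 − κ)^h ≤ η/2.

Start with one client adjacent to ℓ points, and apply the following step h times. The step turns a bounded-degree frame F of size n into a bounded-degree frame F′ of size O(n|X|). The whole reduction is therefore polynomial.

**An auxiliary graph.** Let A₀ have three kinds of nodes: *runs* (p, x), *set nodes* (u, x, a), and *element nodes* (u, s). Here p is a point of F, u is a client of F, and s ∈ E. There are two kinds of edges:

- *outer edges* (u, x, a)–(p, x), whenever up is an edge of F;
- *inner edges* (u, x, a)–(u, s), whenever s ∈ S(x, a).

The graph A₀ has bounded degree. Color its outer edges with a constant number t of colors, so that distinct outer edges within distance 8ℓ have different colors. Apply Lemma 8 with g = 8ℓ and ζ = η/h.

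Form a graph A by adding a coordinate ω to each node. It ranges over B° for set nodes, and over B for runs and element nodes. For each ω ∈ B°, an outer edge of color j and an inner edge give, respectively,

$$(u,x,a,\omega)\text{ – }(p,x,\omega\gamma_j)\qquad\text{and}\qquad(u,x,a,\omega)\text{ – }(u,s,\omega).$$

This graph has the following property.

> (∗) No cycle of A of length at most 8ℓ contains an outer edge.

To see this, read off the changes of ω along such a cycle. They form a nonempty word of length at most 8ℓ that equals 1. By Lemma 8, two consecutive letters cancel. The corresponding outer edges have the same color, so they lie over the same edge of A₀. They are traversed in opposite directions, and ω does not change between them. Thus they are the same edge of A, which is impossible on a cycle.

**The new frame.** The clients of F′ are the element nodes (u, s, ω) of A. Its c-th point set is P^c × X × B × [D], ordered lexicographically. All these sets have size n′ = n|B||E|.

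For each outer edge (u, x, a, ω)–(p, x, ω′) of A and each i ∈ [D], join the client (u, s_i(x, a), ω) to the point (p, x, ω′, i).

For every edge of F′, fix one outer edge that produces it. The edge of F′ then corresponds to a two-edge path of A, from an element node through a set node to a run. So a walk of length at most 2ℓ in F′ has an *image* in A of length at most 4ℓ, with at most 2ℓ outer edges.

**YES case.** Let σ give a partition of E, and take an alignment of F. Consider one of its rows (u; p⁰, …, p^{ℓ−1}), together with x ∈ X, ω ∈ B° and i ∈ [D]. These determine a row of F′ with client (u, s_i(x, σ(x)), ω) and points

$$(p^c,x,\omega\gamma_{j_c},i),\qquad 0\le c<\ell,$$

where j_c is the color of the edge (u, x, σ(x))–(p^c, x).

List the new rows lexicographically by old row, x, ω and i. Their clients are distinct, because the chosen sets partition E. Their points increase strictly, by property 1 of Lemma 8. So they form an alignment. The fraction of clients used is multiplied by |B°|/|B| ≥ 1 − η/h. After h steps it is at least 1 − η.

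**NO case.** We prove

$$\beta(F')\le(1-\kappa)\beta(F)+\kappa\eta/2. \tag{5}$$

After h steps this gives β ≤ (1 − κ)^h + η/2 ≤ η, as required.

Let 𝓜′ be a monotone family in F′. Dropping the coordinate i gives a monotone family of pairs of runs of A. By the count in (4), there are at most ℓ²n|X||B| such pairs. Keeping only the first coordinate gives a monotone family 𝓜 in F. Let Z block 𝓜, with |Z| ≤ β(F)n.

Call a walk in F′ *relevant* if it has length at most 2ℓ and joins a pair of 𝓜′. For each pair of runs joined by the image of a relevant walk, fix a simple path Q between them inside one such image. *Mark* the set nodes of the outer edges of Q. At most 2ℓ³n|X||B| set nodes are marked in total. Define

$$Z'=\{(u,s,\omega):\ u\in Z,\text{ and } s\in S(x,a)\text{ for some marked node }(u,x,a,\omega)\}.$$

We check that Z′ blocks 𝓜′. Let w be any relevant walk, and let Q be the path fixed for its pair of runs. The image of w contains every outer edge of Q. Otherwise that edge would lie on a cycle of length at most 8ℓ, contrary to (∗).

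Project Q to first coordinates, collapsing its inner edges. The result is a walk of length at most 2ℓ in F that joins a pair of 𝓜, so it meets Z. Hence Q has an outer edge whose set node (u, x, a, ω) has u ∈ Z. This node is marked, and the outer edge occurs in the image of w. The corresponding edge of w has its client in Z′. So Z′ blocks 𝓜′.

It remains to bound |Z′|. Call (u, ω) *heavy* if more than M|X| nodes (u, ·, ·, ω) are marked. There are at most 2ℓ³n|B|/M ≤ (η/2)n|B| heavy pairs. For any other pair, Lemma 7 shows that the marked sets cover at most (1 − κ)|E| elements. Therefore

$$|Z'|\le\Bigl((1-\kappa)|Z||B|+\kappa\,\tfrac\eta2\,n|B|\Bigr)|E|.$$

Dividing by n′ proves (5). ∎

### 5.3 Proof of Theorem 3

Take a frame from Proposition 9, with η ≤ 1/2. Let T = ℓ⌈1/η⌉ and m = Tn.

Build a layered graph. For 0 ≤ t < T, it has terminals (t, p) for p ∈ P^{t mod ℓ}, and clients (t, u) for u ∈ U. Join the client (t, u) to every terminal of the form (t, p) or (t + 1, p) for which up is an edge of F. There are m terminals and m clients.

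The metric is the graph distance truncated at 2ℓ. Chain c consists of the terminals (t, p) with p ∈ P^c, ordered first by p and then by t. Consecutive terminals of a chain have t-coordinates differing by at least ℓ. Their distance is therefore 2ℓ.

**YES case.** Each row of the alignment gives a path with unit edges,

$$(0,p^0),\ (0,u),\ (1,p^1),\ (1,u),\ \dots,\ (T-1,p^{\ell-1}),\ (T-1,u),$$

where the superscripts are read modulo ℓ. These paths are disjoint. Concatenating them in the order of the alignment respects all chains.

At most 2ηm vertices are missing. Insert each one at a position consistent with the chains, at cost at most 4ℓ. Since n ≤ ηm/ℓ,

$$\mathrm{OPT}\le2m+2\ell n+8\ell\eta m\le 2m(1+5\ell\eta). \tag{6}$$

**NO case.** Take a feasible tour, and let v₁, …, v_m be its terminals in an order of traversal that respects the chains. Whenever v_i and v_{i+1} lie in different chains, for i < m, record their pair of points of F. Progress along each chain is monotone, so the recorded family is monotone.

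Let Z block this family, with |Z| ≤ ηn. Call a client (t, u) *fresh* if u ∉ Z. At least (1 − η)m clients are fresh.

The terminals cut the tour into m stretches. Consider a stretch of length λ containing f fresh clients. Distinct clients are at distance at least 2, and clients are at distance at least 1 from terminals. So λ ≥ 2f. We claim that every stretch except the one from v_m to v₁ satisfies

$$\lambda\ge2+2(1-1/\ell)f. \tag{7}$$

If λ ≥ 2ℓ, then (7) is a convex combination of λ ≥ 2ℓ and λ ≥ 2f.

If λ < 2ℓ, the ends of the stretch lie in different chains. No distance along it is truncated, so it expands to a walk of length λ in the layered graph. This walk makes λ/2 visits to clients, including the f fresh ones. Its projection to F meets Z, so it also visits a client that is not fresh. Thus λ ≥ 2f + 2, which implies (7).

Summing over the stretches gives

$$\mathrm{OPT}\ge2(m-1)+2(1-1/\ell)(1-\eta)m. \tag{8}$$

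Since m ≥ 1/η, the ratio of the bounds (8) and (6) is at least 2 − 1/ℓ − O(ℓη). Taking η small proves the hardness.

**Supplying the tour.** Compute a maximum matching between each two consecutive layers of the 2T alternating terminal and client layers. The union of these matchings splits the vertices into disjoint paths.

In the YES case each matching has at least (1 − η)n edges, so there are at most n + 2ηm paths. Joining them gives an unconstrained tour of length at most 2m(1 + O(ℓη)). Every tour has length at least 2m. If the computed tour exceeds the stated bound, we already know that we are in the NO case.

**The upper bound.** Find a shortest feasible cycle on the terminals alone by dynamic programming. A state records the first terminal, the last terminal, and the number of visited terminals in each chain. This takes time |V|^{O(ℓ)}. By shortcutting, this cycle costs at most OPT.

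Traverse this cycle, then traverse the supplied tour from the same starting point, and keep only first visits. The result is feasible and costs at most (1 + α)·OPT. ∎
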